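\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{Binary collisions of peakons and shock creation\\ in the $b$-family of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Camassa-Holm ($b=2$) and Degasperis-Procesi ($b=3$) equations are the two integrable members of the $b$-family, and inverse spectral methods show that their multipeakons collide only in pairs. We determine all finite time singularities of multipeakons on the line for every real $b$, any number of peaks and arbitrary signs. For $b\le1$ there are none. For $b>1$ every singularity consists of collisions of peakon-antipeakon pairs at distinct points, with universal rates. Every such pattern occurs, and the colliding solutions are given by convergent expansions. The wave has a continuous limit if $b<3$, acquires shocks if $b=3$, and blows up in every $L^p$ norm if $b>3$. For the Degasperis-Procesi equation we also classify the later collisions, in which shocks take part: a cluster of any size can collide, provided that no three consecutive members are free of shocks.
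\end{abstract}

\section{Introduction}\label{sec:intro}
The $b$-family of equations \cite{dhh,holm-staley}
\begin{equation}\label{eq:b}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},\qquad b\in\R,
\end{equation}
contains the Camassa-Holm (CH) equation \cite{ch} at $b=2$ and the Degasperis-Procesi (DP) equation \cite{dp} at $b=3$. No other member passes the standard tests of integrability \cite{dhh,hone}. Nevertheless, all members have multipeakon solutions
\begin{equation}\label{eq:ansatz}
u(x,t)=\sum_{k=1}^n m_k(t)e^{-|x-x_k(t)|},
\end{equation}
whose positions $x_k$ and masses $m_k$ obey a system of ODEs. A term with $m_k>0$ is a peakon and a term with $m_k<0$ is an antipeakon. When both are present the solution can break down in finite time, and the questions of the $n$-body problem arise. Is every singularity a collision? How many particles can meet at one point? What is left of the wave?

For the CH equation these questions were answered by Beals, Sattinger and Szmigielski \cite{bss}; see also \cite{holden-raynaud}. For the DP equation Lundmark \cite{lundmark} discovered that a colliding pair leaves a shock behind. Szmigielski and Zhou \cite{sz}, whose paper is our starting point, treated the first DP collision for arbitrary $n$. They used the inverse problem for the cubic string to prove that the solution is meromorphic in time. From the Laurent series they deduced that collisions occur in pairs, that the residues of the masses are universal, and that each pair creates a shock.

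That method is unavailable for other $b$. It is also unavailable for the DP equation after the first collision, since the Lax pair loses its meaning in the presence of shocks \cite{ls-burgers}. For general $b$, the results on collisions known to us concern two peakons, a problem solvable by quadrature \cite{dhh,holm-staley} and used to prove ill-posedness in \cite{hgh,novruzov}. The recent estimates for arbitrary $n$ in \cite{stability} concern positive masses. For DP shockpeakons, the continuation of a solution by merging the colliding peaks goes back to Lundmark \cite{lundmark} and to the numerical scheme of Hoel \cite{hoel}. In the explicitly solvable high frequency limit of the DP equation, Lundmark and Szmigielski \cite{ls-burgers} excluded triple collisions for continuous solutions and gave an example of one involving a shock.

We show that the collision theorem of \cite{sz} does not depend on integrability, and we extend it to the whole family. If $b\le1$, multipeakons exist for all time (Theorem \ref{thm:complete}). If $b>1$ and the solution ends at a finite time $t_c$, then disjoint pairs of neighbours collide at distinct points, with
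\begin{equation}\label{eq:intro}
m_k\sim-m_{k+1}\sim\frac1{(b-1)(t_c-t)},\qquad x_{k+1}-x_k\sim\kappa_k(t_c-t)^{2/(b-1)},
\end{equation}
while all other masses have finite nonzero limits. This is our main result, Theorem \ref{thm:main}. All colliding solutions are then parametrized in Theorem \ref{thm:series}, and Theorem \ref{thm:profile} shows that the limiting wave is a shockpeakon exactly when $b=3$. For the DP equation itself, Theorem \ref{thm:shockpeakons} gives the complete list of collisions that can occur once shocks are present.

Our strategy is to work with the partial sums of the masses, which measure the slope of $u$ between consecutive peaks. Each partial sum satisfies a Riccati equation. Such equations for slopes are a standard tool in wave breaking \cite{constantin-escher}, and they solve the model of \cite{ls-burgers} exactly. The difficulty here is to show that the coupling between the Riccati equations is of lower order, because for $b>3$ the amplitude of $u$ is itself unbounded. We overcome it by an induction from the leftmost peak to the rightmost one, which bounds the amplitude by a power of the slope with exponent less than one (Theorem \ref{thm:sublinear}).

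The paper is organized as follows. Section \ref{sec:basic} sets up the equations and Section \ref{sec:apriori} contains the a priori estimates. In Section \ref{sec:blowup} we prove \eqref{eq:intro} and identify the initial data that lead to a collision. Section \ref{sec:painleve} deals with expansions at a collision and with the Painlev\'e property. Shocks are the subject of Section \ref{sec:shocks}.

\section{Basic facts about the $b$-family}\label{sec:basic}
Set $\beta=b-1$. The multipeakon \eqref{eq:ansatz} is a weak solution of \eqref{eq:b} when \cite{dhh}
\begin{equation}\label{eq:ode}
\dot x_k=\sum_{i=1}^n m_ie^{-|x_k-x_i|},\qquad
\dot m_k=\beta m_k\sum_{i=1}^n m_i\sgn(x_k-x_i)e^{-|x_k-x_i|},
\end{equation}
where $\sgn0=0$. We assume that $n\ge2$, that all $m_k(0)\ne0$, and that the initial positions lie in the sector $x_1<\dots<x_n$. We denote by $[0,t_c)$, $t_c\le\infty$, the maximal interval on which the solution exists and stays in the sector. By the second equation, each mass keeps its sign there.

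For $1\le k\le n-1$ we call $(x_k,x_{k+1})$ the $k$th \emph{gap} and write
\[
l_k=x_{k+1}-x_k,\qquad E_k=e^{-l_k},\qquad h_k=1-E_k\in(0,1).
\]
Given a constant $K$, to be chosen later, we put $S_k=K+m_1+\dots+m_k$ for $0\le k\le n$, and
\[
L_k=S_k-\sum_{i\le k}m_ie^{x_i-x_k},\qquad R_k=S_k+\sum_{i>k}m_ie^{x_k-x_i},\qquad 1\le k\le n.
\]

\begin{lemma}\label{lem:identities}
We have $L_1=S_0$, $R_n=S_n$ and
\begin{equation}\label{eq:rec}
L_{k+1}=E_kL_k+h_kS_k,\qquad R_k=E_kR_{k+1}+h_kS_k,
\end{equation}
so that all $L_k$ and $R_k$ are convex combinations of $S_0,\dots,S_n$. The sums $S_0$ and $S_n$ are constant, and
\begin{subequations}
\begin{align}
\dot x_k&=R_k-L_k,\label{eq:x}\\
\tfrac{d}{dt}\log|m_k|&=\beta(S_{k-1}+S_k-L_k-R_k),\label{eq:m}\\
\dot S_k&=\beta(S_k-L_k)(S_k-R_k)=\beta E_k(S_k-L_k)(S_k-R_{k+1}),\label{eq:S}\\
\tfrac{d}{dt}\log h_k&=L_{k+1}+R_k-2S_k=E_k(L_k+R_{k+1}-2S_k),\label{eq:h}
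\end{align}
\end{subequations}
with $1\le k\le n$ in the first two equations and $1\le k\le n-1$ in the last two.
\end{lemma}
\begin{proof}
The definitions give $S_k-L_{k+1}=E_k(S_k-L_k)$ and $R_k-S_k=E_k(R_{k+1}-S_k)$, which is \eqref{eq:rec}. Equations \eqref{eq:x} and \eqref{eq:m} restate \eqref{eq:ode}. In $\dot m_1+\dots+\dot m_k$ the terms with both indices at most $k$ cancel, leaving
\[
\dot S_k=-\beta\sum_{j\le k<i}m_jm_ie^{x_j-x_i}=-\beta(S_k-L_k)(R_k-S_k).
\]
This proves \eqref{eq:S} and $\dot S_n=0$. Finally, \eqref{eq:x} and \eqref{eq:rec} give $\dot l_k=h_k(L_k+R_{k+1}-2S_k)$, and $\dot h_k=E_k\dot l_k$.
\end{proof}

\begin{corollary}\label{cor:continuation}
If the masses are bounded on $[0,t_c)$, then $t_c=\infty$.
\end{corollary}
\begin{proof}
The derivatives of $x_k$, $m_k$ and $\log h_k$ are bounded. If $t_c$ were finite, the solution would have a limit inside the sector and could be continued.
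\end{proof}

We will also use $a_k=S_k-L_{k+1}$ for $0\le k\le n-1$. Thus $a_0=0$ and
\begin{equation}\label{eq:a}
a_k=\sum_{i\le k}m_ie^{x_i-x_{k+1}}=E_k(S_k-L_k)=E_k(m_k+a_{k-1}).
\end{equation}
Equations \eqref{eq:m} and \eqref{eq:h} yield
\begin{equation}\label{eq:telescope}
\tfrac{d}{dt}\log\bigl(|m_k|h_k^\beta\bigr)=\beta(a_{k-1}-a_k)\quad(k<n),\qquad \tfrac{d}{dt}\log|m_n|=\beta a_{n-1}.
\end{equation}
Summing, we find the constant of motion
\begin{equation}\label{eq:product}
M_n=m_1\cdots m_n\,(h_1\cdots h_{n-1})^\beta,
\end{equation}
which is familiar from the integrable cases \cite{ls-cubic,sz}.

\section{A priori estimates for multipeakons}\label{sec:apriori}
Let $W(t)=\max_{0\le k\le n}S_k(t)$.

\begin{lemma}\label{lem:max}
The functions $W$ and $\min_kS_k$ are nondecreasing if $b>1$ and nonincreasing if $b\le1$.
\end{lemma}
\begin{proof}
Both functions are locally Lipschitz. For almost every $t$ the derivative of either one equals $\dot S_k$, where $k$ is any index at which the extremum is attained. If $k=0$ or $k=n$, this is zero. Otherwise $(S_k-L_k)(S_k-R_k)\ge0$, because $L_k$ and $R_k$ are convex combinations of the $S_j$, and we apply \eqref{eq:S}.
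\end{proof}

This already settles the range $b\le1$.

\begin{theorem}\label{thm:complete}
If $b\le1$, every multipeakon exists for all $t\in\R$ and has no collisions.
\end{theorem}
\begin{proof}
By the symmetry $(t,m_k)\mapsto(-t,-m_k)$ it suffices to consider $t\ge0$. Suppose that $t_c<\infty$. Let $1\le k<n$ and assume that $m_1,\dots,m_{k-1}$ are bounded on $[0,t_c)$. Then so are $a_{k-1}$ and $L_k=S_{k-1}-a_{k-1}$. Since $S_k\le W(0)$, the quantity $a_k=E_k(S_k-L_k)$ is bounded above. As $\beta\le0$, it follows from \eqref{eq:telescope} that $|m_k|h_k^\beta\le C$, and hence $|m_k|\le Ch_k^{|\beta|}\le C$. By induction $m_1,\dots,m_{n-1}$ are bounded. So is $m_n$, because $S_n$ is constant. This contradicts Corollary \ref{cor:continuation}.
\end{proof}

From now on $b>1$, unless stated otherwise. We set
\[
\gamma=\frac2{b-1},\qquad\theta=\min\{1,\gamma\},
\]
and choose $K$ so that all $S_k(0)>0$. By Lemma \ref{lem:max}, the quantities $S_k,L_k,R_k$ stay positive, and $|m_k|\le W$. The next theorem is the estimate on which the rest of the paper depends. Its constants do not involve $t_c$.

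\begin{theorem}\label{thm:sublinear}
For $0\le t<t_c$ and $1\le k\le n$,
\begin{equation}\label{eq:sublinear}
0<L_k(t),\,R_k(t)\le3^{n-1}W(0)^{\theta^{n-1}}\,W(t)^{1-\theta^{n-1}}.
\end{equation}
The same upper bound holds for $\|u(\cdot,t)\|_\infty$.
\end{theorem}
\begin{proof}
For $1\le k<n$ let $Z_k=S_kh_k^{\beta/2}$. By the second forms of \eqref{eq:S} and \eqref{eq:h},
\[
\frac{d}{dt}\log Z_k=\beta E_k\left(\frac{L_kR_{k+1}}{S_k}-\frac{L_k+R_{k+1}}2\right).
\]
Therefore, however large $R_{k+1}$ may be,
\begin{equation}\label{eq:Z}
\dot Z_k\le0\quad\text{whenever}\quad S_k\ge2L_k.
\end{equation}
Define
\[
\Lambda_k(t)=3^{k-1}W(t)\bigl(W(0)/W(t)\bigr)^{\theta^{k-1}}.
\]
Since $W$ is nondecreasing and $\theta\le1$, each $\Lambda_k$ is nondecreasing in $t$, and $\Lambda_{k+1}\ge3\Lambda_k$. Also $\Lambda_1=W(0)$.

We prove by induction that $L_k\le\Lambda_k$ on $[0,t_c)$. This is true for $L_1=S_0$. Assume it for some $k<n$. Initially $Z_k\le W(0)\le\Lambda_k$. At any time when $Z_k>2\Lambda_k$ we have $S_k\ge Z_k>2L_k$, so $\dot Z_k\le0$ by \eqref{eq:Z}. As $\Lambda_k$ is nondecreasing, we conclude that $Z_k\le2\Lambda_k$ throughout. Using $\theta\beta/2\le1$ and $h_k<1$ we get
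\begin{equation}\label{eq:hS}
h_kS_k\le Z_k^\theta S_k^{1-\theta}\le(2\Lambda_k)^\theta W^{1-\theta}\le\tfrac23\Lambda_{k+1}\le\Lambda_{k+1}-\Lambda_k.
\end{equation}
By \eqref{eq:rec}, $L_{k+1}\le L_k+h_kS_k\le\Lambda_{k+1}$, which completes the induction.

Now \eqref{eq:hS} holds for every $k<n$, and \eqref{eq:rec} gives $R_k\le S_n+\sum_jh_jS_j\le\Lambda_n$. This proves \eqref{eq:sublinear}. Finally, $u_{xx}=u$ away from the peaks, so $|u|$ attains its maximum at some $x_k$, where $u=R_k-L_k$.
\end{proof}

\section{Blow-up behaviour}\label{sec:blowup}
Fix $\delta$ with $0<\delta<\theta^{n-1}$. In particular $\delta<\min\{1,\gamma\}$, and $L_k,R_k=O(W^{1-\delta})$. When $t_c<\infty$ we write
\[
\tau=t_c-t,\qquad\zeta=-\log\tau,\qquad D=\frac{d}{d\zeta}=\tau\frac{d}{dt}.
\]

\begin{lemma}\label{lem:rate}
The time $t_c$ is finite if and only if $W$ is unbounded on $[0,t_c)$. In that case $\beta\tau W\to1$ and $L_k,R_k=O(\tau^{\delta-1})$ as $t\to t_c^-$.
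\end{lemma}
\begin{proof}
If $W$ is bounded, then $t_c=\infty$ by Corollary \ref{cor:continuation}. Otherwise $W$ increases to infinity, and the maximum is eventually attained only at indices $1\le k<n$. By \eqref{eq:S}, for almost all such times $\dot W=\beta W^2(1+O(W^{-\delta}))$, that is,
\[
\frac{d}{dt}\frac1W=-\beta+O(W^{-\delta}).
\]
Since $1/W$ is positive, $t_c$ is finite. Integration over $(t,t_c)$ gives $1/W\sim\beta\tau$, and the bounds on $L_k,R_k$ follow.
\end{proof}

The coefficients of the Riccati equations \eqref{eq:S} are thus integrable up to $t_c$. This leaves two possibilities for each gap.

\begin{lemma}\label{lem:dichotomy}
If $t_c<\infty$, there are $\nu_k\in\{0,1\}$, not all zero and with $\nu_0=\nu_n=0$, such that
\begin{equation}\label{eq:dichotomy}
S_k=\frac{\nu_k}{\beta\tau}+O(\tau^{\delta-1}),\qquad0\le k\le n.
\end{equation}
\end{lemma}
\begin{proof}
Let $1\le k<n$ and $v=\beta\tau S_k$. Then $v>0$ and $\limsup v\le1$. By \eqref{eq:S} and Lemma \ref{lem:rate},
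\[
Dv=v(v-1)+r(\zeta),\qquad|r(\zeta)|\le Ce^{-\delta\zeta}.
\]
Any given level in $(0,1)$ can be crossed only downwards once $\zeta$ is large. Hence $v$ has a limit $\nu_k$, and the equation forces $\nu_k(\nu_k-1)=0$.

If $\nu_k=0$, choose $\delta'\in(\delta,1)$. Eventually $Dv\le-\delta'v+Ce^{-\delta\zeta}$, so $v=O(e^{-\delta\zeta})$. If $\nu_k=1$, we view $D(v-1)=v\cdot(v-1)+r$ as a linear equation for $v-1$ with the positive coefficient $v$. Integrating it backwards from infinity gives $|v-1|\le\int_\zeta^\infty|r|=O(e^{-\delta\zeta})$. Finally, some $\nu_k$ equals $1$ because $\beta\tau W\to1$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $b>1$ and $t_c<\infty$. Then the following hold as $t\to t_c^-$.
\begin{enumerate}
\item[(1)] All positions have finite limits: $x_j=x_j^c+O(\tau^\delta)$.
\item[(2)] The set $I=\{k:x_k^c=x_{k+1}^c\}$ is nonempty and contains no two consecutive integers. Thus $t_c$ is a collision time, and no three particles meet.
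\item[(3)] For each $k\in I$ there is $\kappa_k>0$ such that
\[
m_k=\frac{1+O(\tau^\delta)}{(b-1)\tau},\qquad m_{k+1}=-\frac{1+O(\tau^\delta)}{(b-1)\tau},\qquad l_k=\kappa_k\tau^{2/(b-1)}\bigl(1+O(\tau^\delta)\bigr).
\]
In particular, the left member of the pair is a peakon and the right member is an antipeakon.
\item[(4)] Every other mass satisfies $m_j=m_j^c+O(\tau^\delta)$ with $m_j^c\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) follows from \eqref{eq:x} and Lemma \ref{lem:rate}. Substituting \eqref{eq:dichotomy} into \eqref{eq:h} and \eqref{eq:m}, we get
\[
\frac{d}{dt}\log h_k=-\frac{\gamma\nu_k}\tau+O(\tau^{\delta-1}),\qquad
\frac{d}{dt}\log|m_k|=\frac{\nu_{k-1}+\nu_k}\tau+O(\tau^{\delta-1}).
\]
The error terms are integrable, so there are constants $\kappa_k>0$ and $C_k\ne0$ with
\begin{equation}\label{eq:powers}
h_k=\kappa_k\tau^{\gamma\nu_k}\bigl(1+O(\tau^\delta)\bigr),\qquad m_k=C_k\tau^{-\nu_{k-1}-\nu_k}\bigl(1+O(\tau^\delta)\bigr).
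\end{equation}
The first formula shows that $I=\{k:\nu_k=1\}$, which is nonempty. Since $|m_k|\le W=O(1/\tau)$, the second shows that $\nu_{k-1}+\nu_k\le1$. This proves (2).

If $k\in I$, then $\nu_{k-1}=\nu_{k+1}=0$, and the formulas for $m_k=S_k-S_{k-1}$ and $m_{k+1}=S_{k+1}-S_k$ follow from \eqref{eq:dichotomy}. The formula for $l_k$ follows from \eqref{eq:powers} and $l_k=h_k+O(h_k^2)$. Item (4) is the case $\nu_{j-1}=\nu_j=0$ of \eqref{eq:powers}.
\end{proof}

Because Theorem \ref{thm:sublinear} is uniform in time, it also tells us which multipeakons collide. The answer is the sign condition found for smooth solutions by McKean \cite{mckean} when $b=2$, and by Luo, Ye and Yin \cite{lyy} when $b=3$.

\begin{corollary}\label{cor:criterion}
Let $b>1$. Then $t_c<\infty$ if and only if $m_i(0)>0>m_j(0)$ for some $i<j$.
\end{corollary}
\begin{proof}
If there are no such indices, all negative masses precede all positive ones. Then $W=\max\{S_0,S_n\}$ is constant and $t_c=\infty$.

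Conversely, let $t_c=\infty$. By Lemma \ref{lem:rate} the masses are bounded. All factors of the nonzero constant \eqref{eq:product} are then bounded, so all are bounded away from zero. By \eqref{eq:telescope} and \eqref{eq:a}, the integrals
\[
\int_0^t(a_{k-1}-a_k)\,dt'=\int_0^t(h_ka_{k-1}-E_km_k)\,dt'
\]
are bounded in $t$. If $a_{k-1}$ is integrable on $(0,\infty)$, it follows that $E_k$ is integrable, since $m_k$ has a fixed sign and stays away from zero. Then $a_k=O(E_k)$ is integrable too. Starting from $a_0=0$, we find that all $E_k$ are integrable.

By \eqref{eq:ode}, $\dot m_k$ and $\dot x_k-m_k$ are therefore integrable. Hence $m_k$ tends to a nonzero limit $m_k^\infty$ of the same sign, and $x_k/t\to m_k^\infty$. The ordering of the positions gives $m_1^\infty\le\dots\le m_n^\infty$, so no positive mass precedes a negative one.
\end{proof}

\section{Expansions at a collision and the Painlev\'e property}\label{sec:painleve}
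We next show that everything allowed by Theorem \ref{thm:main} occurs, and we find what replaces the Laurent series of \cite{sz}.

\begin{definition}
Let $I\subset\{1,\dots,n-1\}$ be nonempty and contain no two consecutive integers. Let $J$ be the set of indices that lie in no pair $\{k,k+1\}$ with $k\in I$. A \emph{collision datum} consists of $I$, numbers $x_j^c$ ($j\in I\cup J$) strictly increasing in $j$, numbers $\kappa_k>0$ ($k\in I$) and numbers $m_j^c\ne0$ ($j\in J$). A solution in the sector, defined on some interval $(t_0,t_c)$, \emph{realizes} the datum if it has the asymptotics of Theorem \ref{thm:main} with these values. Solutions that agree near $t_c$ are identified.
\end{definition}

We group the particles into the pairs $\{k,k+1\}$, $k\in I$, and the single particles $j\in J$. A pair is described by $x_k$, $l_k$, $m_k$ and its total mass $\mu_k=m_k+m_{k+1}$. Near the group with index $j\in I\cup J$, the other groups contribute to $u$ a function
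\[
f_j(x)=A_je^{-x}+B_je^{x}.
\]
Here $A_j$ is the sum of $m_ie^{x_i}$ over the groups on the left, and $B_j$ is the sum of $m_ie^{-x_i}$ over the groups on the right. A pair enters these sums through
\begin{equation}\label{eq:pairfield}
m_ke^{\pm x_k}+m_{k+1}e^{\pm x_{k+1}}=e^{\pm x_k}\Bigl(\mu_ke^{\pm l_k}-m_kl_k\,\frac{e^{\pm l_k}-1}{l_k}\Bigr).
\end{equation}
Write $[g]_k=(g(x_k+l_k)-g(x_k))/l_k$. For $k\in I$, equations \eqref{eq:ode} become
\begin{equation}\label{eq:pair}
\begin{aligned}
\dot x_k&=m_kh_k+\mu_kE_k+f_k(x_k),&
\dot l_k&=(\mu_k-2m_k)h_k+l_k[f_k]_k,\\
\dot m_k&=\beta m_k\bigl((m_k-\mu_k)E_k-f_k'(x_k)\bigr),\quad&
\dot\mu_k&=\beta\bigl(m_kl_k[f_k']_k-\mu_kf_k'(x_k+l_k)\bigr).
\end{aligned}
\end{equation}
For $j\in J$ they read $\dot x_j=m_j+f_j(x_j)$ and $\dot m_j=-\beta m_jf_j'(x_j)$.

Following McGehee's idea from celestial mechanics \cite{mcgehee}, we will rescale these equations so that the collision becomes an equilibrium. We need two classical facts about an equilibrium $p$ of a real analytic vector field, with time variable $\zeta$.
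\begin{enumerate}
\item[(A)] \emph{Stable manifold theorem} (\cite{kelley}, \cite[Ch.~13]{cl}). Suppose that no eigenvalue at $p$ has real part in $[-\delta,0)$; zero eigenvalues are allowed. Then there is a forward invariant local analytic manifold through $p$, tangent to the spectral subspace of the eigenvalues with negative real part. An orbit tends to $p$ at the rate $O(e^{-\delta\zeta})$ if and only if it eventually lies on this manifold.
\item[(B)] \emph{Poincar\'e-Dulac theorem} (\cite[\S5]{iy}). Suppose that the linear part at $p$ is diagonal, with negative entries $d_i$. Then an analytic change of variables, tangent to the identity, removes from the $i$th equation every nonlinear monomial $\xi^\alpha$ except the resonant ones, for which $\sum_j\alpha_jd_j=d_i$.
\end{enumerate}

\begin{theorem}\label{thm:series}
Let $b>1$, and fix $t_c$ and a collision datum. There are a real analytic map $\Psi$, defined near the origin of $\R^2\times\R^I$, and a vector $\lambda\in\R^I$, equal to zero unless $b\in\{5,7,9,\dots\}$, with the following property. The solutions realizing the datum correspond bijectively to the vectors $\rho\in\R^I$, through
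\begin{equation}\label{eq:series}
\Bigl((x_j)_{j\in I\cup J},\ (m_j)_{j\in J},\ (\tau^{-\gamma}l_k,\tau m_k,\tau m_{k+1})_{k\in I}\Bigr)=\Psi\bigl(\tau,\ \tau^\gamma,\ \tau(\rho-\lambda\log\tau)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:mu}
\mu_k=\rho_k-\lambda_k\log\tau+O(\tau^{2\theta-1}).
\end{equation}
In particular, $\rho_k=\lim(m_k+m_{k+1})$ if $b<5$.
\end{theorem}
\begin{proof}
Introduce
\[
\varepsilon=\tau^\gamma,\qquad v_k=\beta\tau m_k,\qquad\eta_k=l_k/\varepsilon,\qquad\omega_k=\tau\mu_k\qquad(k\in I).
\]
We regard $\xi=(\tau,\varepsilon,\omega)$, $v$ and $y=(\eta,(x_j)_{j\in I\cup J},(m_j)_{j\in J})$ as independent unknowns. Let $O_i$ denote an entire function of $(\xi,v,y)$ that vanishes to order at least $i$ on $\{\xi=0\}$.

We have $l_k=\eta_k\varepsilon$ and $\tau m_kl_k=v_k\eta_k\varepsilon/\beta$. Hence $E_k$ and $h_k/l_k$ are of the form $1+O_1$, and \eqref{eq:pairfield} shows that $\tau A_j$ and $\tau B_j$ are $O_1$. The equations of motion turn into the autonomous system
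\begin{equation}\label{eq:rescaled}
\begin{gathered}
D\tau=-\tau,\qquad D\varepsilon=-\gamma\varepsilon,\qquad D\omega_k=-\omega_k+O_2,\\
Dv_k=v_k(v_k-1)+O_1,\qquad D\eta_k=\gamma\eta_k(1-v_k)+O_1,\\
Dx_j=O_1,\qquad Dm_j=O_1.
\end{gathered}
\end{equation}
The term $O_2$ is $\tau^2\dot\mu_k=\beta\bigl(\tau m_kl_k[\tau f_k']_k-\omega_k\tau f_k'(x_k+l_k)\bigr)$.

The datum defines an equilibrium $p$, with $\xi=0$, $v_k=1$, $\eta_k=\kappa_k$, $x_j=x_j^c$ and $m_j=m_j^c$. The solutions realizing the datum are exactly the orbits that have $\tau=e^{-\zeta}$, $\varepsilon=e^{-\gamma\zeta}$ and tend to $p$ at the rate $O(e^{-\delta\zeta})$. Note that such an orbit does give positions in the sector for small $\tau$, since $\kappa_k>0$ and the $x_j^c$ increase strictly.

The linearization at $p$ is block triangular in $(\xi,v,y)$. Its diagonal blocks are $\operatorname{diag}(-1,-\gamma,-1,\dots,-1)$, the identity, and zero. As $\delta<\min\{1,\gamma\}$, fact (A) applies, and the stable manifold is the graph of an analytic function of $\xi$. On it the flow is
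\[
D\tau=-\tau,\qquad D\varepsilon=-\gamma\varepsilon,\qquad D\omega=-\omega+O(|\xi|^2).
\]

Let $(\tilde\tau,\tilde\varepsilon,\tilde\omega)=\xi+O(|\xi|^2)$ be the variables given by (B). Consider a monomial of degree $i$ in $(\tilde\tau,\tilde\omega)$ and degree $N$ in $\tilde\varepsilon$, with $i+N\ge2$. It is resonant in the equations for $\tilde\tau$ and $\tilde\omega$ only if $i+N\gamma=1$. This means $i=0$ and $b=2N+1\ge5$. For all other $b$ we get $D\tilde\omega=-\tilde\omega$, and we set $\lambda=0$.

If $b=2N+1\ge5$, then $D\tilde\omega=-\tilde\omega+\lambda\tilde\varepsilon^N$ for some $\lambda\in\R^I$, and $\tilde\tau$ satisfies an equation of the same form. The equation for $\tilde\varepsilon$ has no resonant terms, because $\gamma<1$. So $\tilde\varepsilon$ is a multiple of $e^{-\gamma\zeta}$ and $|\xi|=O(e^{-\gamma\zeta})$. On our orbits the relation $\tilde\varepsilon=\varepsilon+O(|\xi|^2)$ then gives $\tilde\varepsilon=e^{-\gamma\zeta}$.

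In both cases integration yields
\[
\tilde\omega=e^{-\zeta}(\rho+\lambda\zeta)=\tau(\rho-\lambda\log\tau)
\]
for a unique $\rho\in\R^I$. Since $(\tau,\varepsilon,\tilde\omega)$ are analytic coordinates on the stable manifold, we obtain \eqref{eq:series}. Conversely, for any $\rho$ and small $\tau_0>0$, the orbit through the point with coordinates $(\tau_0,\tau_0^\gamma,\tau_0(\rho-\lambda\log\tau_0))$ realizes the datum and has parameter $\rho$. Finally, $|\xi|=O(\tau^\theta)$ and $\omega=\tilde\omega+O(|\xi|^2)$ give \eqref{eq:mu}, and $2\theta>1$ exactly when $b<5$.
\end{proof}

\begin{remark}
The condition $b<5$ in the last statement is sharp. Let $b\ge5$, let at least two pairs collide, and let $k=\min I$. For $i\in I$ we have $m_il_i\sim\kappa_i\tau^{\gamma-1}/\beta$ and, by \eqref{eq:mu}, $\mu_i=o(\tau^{\gamma-1})$. Hence $A_k=O(1)$, while \eqref{eq:pairfield} gives $B_k\sim C\tau^{\gamma-1}$ with $C>0$. By \eqref{eq:pair}, $\dot\mu_k\sim C'\tau^{2\gamma-2}$ with $C'>0$. The total mass of the leftmost pair therefore tends to $+\infty$, logarithmically if $b=5$.
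\end{remark}

The following corollary contains the meromorphy at collisions proved in \cite{bss} and \cite{sz}, now obtained without spectral theory.

\begin{corollary}\label{cor:mero}
If $2/(b-1)$ is a positive integer, then at every collision the positions are holomorphic and the masses have at most simple poles. For every other $b>1$, every collision is a branch point.
\end{corollary}
\begin{proof}
If $\gamma$ is an integer, then $\lambda=0$ and the right side of \eqref{eq:series} is holomorphic in $\tau$. In general, \eqref{eq:series} continues the solution to small complex $\tau$ with $|\arg\tau|\le2\pi$, and $l_k=\tau^\gamma(\kappa_k+o(1))$ there. One turn around $t_c$ multiplies $l_k$ by $e^{2\pi i\gamma}+o(1)$.
\end{proof}

In the variables $X_k=e^{x_k}$, equations \eqref{eq:ode} in the sector form a rational autonomous system, which makes sense for complex $t$, $m_k$ and $X_k\ne0$. This system has the Painlev\'e property for $b=3$ \cite{sz}, and for $b=2$ by the explicit formulas of \cite{bss}. The property fails for all other $b$, in agreement with the Painlev\'e test for the PDE \cite{hone}, although the collision pattern persists for all $b>1$.

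\begin{corollary}\label{cor:painleve}
Let $n\ge2$ and $b\in\R\setminus\{2,3\}$. The rational system has multivalued solutions for a nonempty open set of complex initial data.
\end{corollary}
\begin{proof}
By continuous dependence on the data, it suffices to find one solution that is regular along a closed path in $t$ and does not return to its initial value. If $b>2$ and $b\ne3$, then $\gamma$ is not an integer and Corollary \ref{cor:mero} provides one.

Let $b<2$ and $r=3-b>1$. Substitution shows that $X_1=1/X_2=X$ and $m_1=-m_2=-(X^2-1)^{-\beta/2}$ solve the system with $n=2$ when $\dot X=X(X^2-1)^{r/2}$. For large $X$ this integrates to $t_*-t=X^{-r}g(X^{-2})$, with $g$ holomorphic near $0$ and $g(0)=1/r$. Thus $1/X$ is a holomorphic function of $(t_*-t)^{1/r}$ with a simple zero. As $0<1/r<1$, the value of $X$ changes after one turn along a small circle around $t_*$.

If $n>2$, take $m_k=0$ for $k\ge3$. Then $\dot X_k=m_1X_1+m_2X_2$, so $X_k$ has no zero on the circle if its initial value is large.
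\end{proof}

\section{Collisions and shocks}\label{sec:shocks}
We now turn from the particles to the wave. In the notation of Theorems \ref{thm:main} and \ref{thm:series}, let
\begin{align*}
u^c(x)&=\sum_{j\in J}m_j^ce^{-|x-x_j^c|}+\sum_{k\in I}\rho_ke^{-|x-x_k^c|},\\
\phi(x)&=-\sum_{k\in I}\frac{\kappa_k}{b-1}\sgn(x-x_k^c)e^{-|x-x_k^c|}.
\end{align*}
The function $\phi$ jumps strictly downwards at each collision point.

\begin{theorem}\label{thm:profile}
Let $b>1$ and $t_c<\infty$. As $t\to t_c^-$:
\begin{enumerate}
\item[(1)] if $b<3$, then $u(\cdot,t)\to u^c$ in $L^p(\R)$ for $1\le p\le\infty$;
\item[(2)] if $b=3$, then $u(\cdot,t)\to u^c+\phi$ in $L^p(\R)$ for $1\le p<\infty$;
\item[(3)] if $b>3$, then $\tau^{(b-3)/(b-1)}u(\cdot,t)\to\phi$ in $L^p(\R)$ for $1\le p<\infty$, and $\|u(\cdot,t)\|_p$ is of exact order $\tau^{-(b-3)/(b-1)}$ for $1\le p\le\infty$.
\end{enumerate}
\end{theorem}
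\begin{proof}
The terms of \eqref{eq:ansatz} with $j\in J$ converge in every $L^p$. A colliding pair contributes
\begin{equation}\label{eq:split}
\mu_ke^{-|x-x_{k+1}|}+m_kl_k\,\frac{e^{-|x-x_k|}-e^{-|x-x_{k+1}|}}{l_k}.
\end{equation}
The difference quotient is bounded by $Ce^{-|x|}$ and tends to $-\sgn(x-x_k^c)e^{-|x-x_k^c|}$ for $x\ne x_k^c$. By dominated convergence it converges in $L^p$ for $p<\infty$. Its coefficient satisfies $m_kl_k\sim\kappa_k\tau^{\gamma-1}/\beta$, where $\gamma-1=(3-b)/(b-1)$. By \eqref{eq:mu}, $\mu_k\to\rho_k$ if $b\le3$, and $\mu_k=o(\tau^{\gamma-1})$ if $b>3$. The three limits follow. In case (3) the rescaled wave is uniformly bounded and converges almost everywhere to $\phi\ne0$, which settles $p=\infty$.
\end{proof}

Case (2) is the shock creation theorem of \cite{sz}, which thus marks the boundary between continuous limits and blow-up of the amplitude.

For the rest of the paper $b=3$. Beyond the first collision one needs Lundmark's shockpeakons
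\begin{equation}\label{eq:shockansatz}
u(x,t)=\sum_{k=1}^n\bigl(m_k-s_k\sgn(x-x_k)\bigr)e^{-|x-x_k|},\qquad x_1<\dots<x_n.
\end{equation}
At $x_k$ the functions $u$ and $u_x$ jump by $-2s_k$ and $-2m_k$. Let $\avg{\cdot}_k$ denote the mean of the two one-sided limits there. We use the following known results.

\begin{theorem}[Coclite and Karlsen \cite{ck}; Lundmark \cite{lundmark}]\label{thm:known}
For $u_0\in L^1(\R)\cap BV(\R)$ the DP equation has a global entropy weak solution. On every strip $\R\times[0,T]$ this solution is bounded and unique. The function \eqref{eq:shockansatz} is an entropy weak solution if all $s_k\ge0$ and
\begin{equation}\label{eq:shockode}
\dot x_k=\avg u_k,\qquad\dot m_k=2s_k\avg u_k-2m_k\avg{u_x}_k,\qquad\dot s_k=-s_k\avg{u_x}_k.
\end{equation}
\end{theorem}

We assume that $s_k(0)\ge0$ and $(m_k(0),s_k(0))\ne(0,0)$. Each $s_k$ then either stays positive or vanishes identically. In the latter case we call the peak \emph{shock-free}, and its mass never vanishes. As before, $[0,t_c)$ is the maximal interval of existence in the sector. A \emph{cluster} is a maximal set of peaks with the same limiting position at $t_c$.

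\begin{theorem}\label{thm:shockpeakons}
Suppose that a solution of \eqref{eq:shockode} has $t_c<\infty$.
\begin{enumerate}
\item[(1)] The positions and shock strengths are holomorphic at $t_c$, and the masses are meromorphic. Some $l_k$ vanishes at $t_c$, and every such zero is simple.
\item[(2)] Let $I$ be the set of $k$ such that $l_k(t_c)=0$ and both peaks $k$, $k+1$ are shock-free. For $k\in I$, both $m_k$ and $-m_{k+1}$ equal $1/(2\tau)+O(1)$. All other masses are holomorphic at $t_c$.
\item[(3)] No cluster contains three consecutive shock-free peaks.
\item[(4)] The wave converges in $L^1$ to a shockpeakon with one peak for each cluster $\mathcal C$. The mass and the shock strength of that peak are
\[
\lim_{t\to t_c^-}\sum_{j\in\mathcal C}m_j\qquad\text{and}\qquad\sum_{j\in\mathcal C}s_j(t_c)+\frac12\sum_{k\in I\cap\mathcal C}\kappa_k,
\]
where $\kappa_k=\lim l_k/\tau$. The strength is positive if $\mathcal C$ has more than one member.
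\end{enumerate}
Conversely, divide $\{1,\dots,n\}$ into blocks of consecutive indices, not all singletons, and choose which indices are to be shock-free. If no block contains three consecutive shock-free indices, then some solution has these shock-free peaks and has these blocks as its clusters.
\end{theorem}
\begin{proof}
\emph{Step 1: the slopes.} By Theorem \ref{thm:known}, $u$ is bounded on $\R\times[0,t_c)$. Hence the $s_k$ are bounded and the $x_k$ have finite limits. Since $u$ is a pure exponential on each side of $[x_1,x_n]$, the function $U=\int_{-\infty}^xu$ is bounded as well.

Let $S_k=m_1+\dots+m_k$, and count the two unbounded intervals as gaps $0$ and $n$. On each gap $u_{xx}=u$, so $U-u_x$ and $\frac12(u_x^2-u^2)$ are independent of $x$. Both vanish on gap $0$. Their jumps at $x_k$ are $2m_k$ and, by \eqref{eq:shockode}, $\dot m_k$. Therefore, on the $k$th gap,
\[
u_x=-2S_k+O(1),\qquad\dot S_k=\tfrac12(u_x^2-u^2)=2S_k^2+O(1+|S_k|).
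\]
The sums $S_0$ and $S_n$ are constant. Since $\dot S_k>0$ when $|S_k|$ is large, $S_k$ is either bounded or tends to $+\infty$. In the first case its derivative is bounded, so it converges. In the second case $\frac{d}{dt}(1/S_k)=-2+O(1/S_k)$, so $1/S_k=2\tau+O(\tau^2)$. Thus there are $\nu_k\in\{0,1\}$, with $\nu_0=\nu_n=0$, such that
\[
S_k=\frac{\nu_k}{2\tau}+O(1),\qquad\avg{u_x}_k=-\frac{\nu_{k-1}+\nu_k}{2\tau}+O(1).
\]

\emph{Step 2: the collision pattern.} If $s_k>0$, then \eqref{eq:shockode} shows that $\tau^{(\nu_{k-1}+\nu_k)/2}s_k$ has a positive limit. As $s_k$ is bounded, $\nu_{k-1}=\nu_k=0$. If $s_k=0$, then $\tau^{\nu_{k-1}+\nu_k}m_k$ has a nonzero limit. As $m_k=O(1/\tau)$, we get $\nu_{k-1}+\nu_k\le1$. So the gaps with $\nu_k=1$ have shock-free endpoints, and no two of them are adjacent. Next,
\begin{equation}\label{eq:gap}
\dot l_k=u(x_{k+1}-)-u(x_k+)-s_k-s_{k+1}=\Bigl(-\frac{\nu_k}\tau+O(1)\Bigr)l_k-s_k-s_{k+1}.
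\end{equation}
There are three cases.
\begin{itemize}
\item If $\nu_k=1$, then $l_k/\tau$ has a limit $\kappa_k>0$.
\item If $\nu_k=0$ and both endpoints are shock-free, then $l_k$ has a positive limit.
\item If an endpoint carries a shock and $l_k\to0$, then $l_k/\tau\to s_k(t_c)+s_{k+1}(t_c)>0$.
\end{itemize}
It follows that $I=\{k:\nu_k=1\}$, which gives (3) and the asymptotics in (2). If no gap closed, all $\nu_k$ would vanish and the solution would converge inside the sector, contrary to the maximality of $t_c$.

\emph{Step 3: regular coordinates.} Group the peaks into pairs $k\in I$ and single peaks $j\in J$ as in Section \ref{sec:painleve}; now $I$ may be empty. A single peak $i$ contributes $(m_i-s_i)e^{x_i}$ to the $A_j$ on its right and $(m_i+s_i)e^{-x_i}$ to the $B_j$ on its left. The pairs still obey \eqref{eq:pair}, with $\beta=2$. Describe each pair by
\[
x_k,\qquad\mu_k,\qquad q_k=1/m_k,\qquad\sigma_k=m_kl_k,
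\]
so that $l_k=q_k\sigma_k$, and each single peak by $x_j,m_j,s_j$. By \eqref{eq:pairfield}, all $A_j$ and $B_j$ are entire functions of these variables. Omitting the index $k$, we can write \eqref{eq:pair} as
\begin{align*}
\dot x&=\sigma h/l+\mu E+f(x),&\dot\mu&=2\sigma[f']-2\mu f'(x+l),\\
\dot q&=-2E+2q\bigl(\mu E+f'(x)\bigr),&
\dot\sigma&=\sigma\Bigl(2\sigma\,\frac{lE-h}{l^2}+\mu\Bigl(\frac hl-2E\Bigr)-2f'(x)+[f]\Bigr).
\end{align*}
The functions $h/l$ and $(lE-h)/l^2$ are entire in $l$. For a single peak, \eqref{eq:shockode} holds with $\avg u_j=m_j+f_j(x_j)$ and $\avg{u_x}_j=s_j+f_j'(x_j)$. The vector field is therefore entire.

By Steps 1 and 2, all the new variables converge at $t_c$. In particular $q_k\to0$, $\sigma_k\to\kappa_k/2$, and $\mu_k=S_{k+1}-S_{k-1}$ has a finite limit. Hence they extend holomorphically to $t_c$, which completes (1) and (2). Item (4) follows from \eqref{eq:split} by dominated convergence. A cluster with more than one member contains a shock or a pair from $I$, so its strength is positive.

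\emph{Step 4: the converse.} Let $I$ be the set of $k$ for which $k$ and $k+1$ are shock-free and lie in the same block. By assumption $I$ contains no two consecutive integers, so the coordinates of Step 3 are available. At a time $t_c$ prescribe $q_k=0$ and $\sigma_k>0$ for $k\in I$. For $j\in J$ prescribe $m_j\ne0$, and $s_j=0$ or $s_j>0$ as required. Let the $\mu_k$ be arbitrary, and let the positions be equal within blocks and strictly increasing from block to block. Solve the entire system backwards from $t_c$.

For $k\in I$ we have $\dot l_k(t_c)=-2\sigma_k<0$. For $i\notin I$, the wave on the $i$th gap is $g(x)=Ae^{-x}+Be^x$, with $A$ and $B$ entire in the new variables. The identity $\dot l_i=g(x_{i+1})-g(x_i)-s_i-s_{i+1}$ of \eqref{eq:gap} holds in the sector, and hence everywhere by analyticity. If $i\notin I$ and $i,i+1$ lie in one block, it gives $\dot l_i(t_c)=-s_i-s_{i+1}<0$. Thus all gaps are positive shortly before $t_c$. After a shift of time we have a solution of \eqref{eq:shockode} with the required collision.
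\end{proof}

For example, any number of peaks can meet at one point if every third one carries a shock. When no peak does, item (3) is the absence of multiple collisions proved in \cite{sz}. Together with the merging procedure of \cite{lundmark,hoel}, the theorem describes the whole future of a DP multipeakon.

\begin{corollary}
The entropy solution of the DP equation whose initial value is an $n$-peakon, or an $n$-shockpeakon with all $s_k\ge0$, is a shockpeakon for all $t\ge0$. It has at most $n-1$ collision times, and each of them is described by Theorem \ref{thm:shockpeakons}.
\end{corollary}
\begin{proof}
At a collision time, restart \eqref{eq:shockode} from the limit in item (4), which has fewer peaks. After at most $n-1$ restarts the solution exists for all later times. On bounded time intervals the resulting function is bounded and continuous with values in $L^1$. It is also bounded in $BV$, since it has at most two intervals of monotonicity in each gap. The weak formulations and entropy inequalities on consecutive time intervals therefore add up, and the function is the unique solution of Theorem \ref{thm:known}.
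\end{proof}

\begin{remark}
For $b>3$ the exponent in \eqref{eq:sublinear} tends to $1$ as $n\to\infty$, and the induction needs a leftmost peak. Our argument therefore does not cover periodic multipeakons or momenta with infinite support in this range.
\end{remark}

\end{document}
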